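\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{assume}{Assumption}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{Revealing Information in Pairwise Meetings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a market where informed and uninformed buyers and sellers meet in pairs to trade an indivisible good of common value. Wolinsky (1990) showed that, with two bargaining positions, this market fails to reveal its information however patient traders are. We prove that the failure is not inherent in pairwise trade. Let each pair accept or refuse a price drawn from a continuous positive density. As frictions vanish, every steady-state equilibrium in which informed traders avoid dominated answers converges to a fully revealing rational expectations outcome, at the Nash bargaining price. Such equilibria exist with public randomization. If traders face a risk of exit, revelation extends to strategic offers subject to arbitrarily small noise.
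\end{abstract}

\section{Introduction}

Many goods and assets change hands in private negotiations. Some participants know what the good is worth, while others must infer its value from the behavior of those they meet. In a centralized market, the theory of rational expectations predicts that the price passes information from the first group to the second. A decentralized market has no public price to do so.

Wolinsky (1990) asked whether pairwise meetings can replace the public price when meeting is almost free. His answer was negative. With uninformed traders on both sides, a non-negligible share of them trade at a price that is wrong for the true state, even as the discount factor tends to one. Blouin and Serrano (2001) reached a similar conclusion outside the steady state. In both papers, however, a trader can only be tough or soft. This leaves open whether information is lost because trade is pairwise or because bargaining is coarse. To our knowledge, no bargaining procedure has been shown to deliver revelation across the equilibria of this economy.

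This paper provides such procedures. We keep Wolinsky's preferences, information, entry and matching, and we allow any finite number of states. In each meeting a tentative price is drawn from a density, and the two traders simultaneously accept or refuse it. The procedure does not depend on the prior, the valuations or the discount factor. Nobody observes other meetings or a partner's past.

Let $\rho$ be one minus the effective discount factor. We show that, in \emph{every} equilibrium and every state, transaction prices are on average within $O(\sqrt\rho)$ of a single market-clearing price. All traders obtain their competitive payoffs up to $O(\sqrt\rho)$, and the mean time in the market is of exact order $1/\sqrt\rho$. The value of being informed is only $O(\rho\log(1/\rho))$. When traders cannot influence the draw, the limit price splits the surplus equally. If exit accounts for a fixed share of the friction, we can also let traders name prices, with an arbitrarily small error. In contrast, revelation fails when the draw is supported on two prices. The negative result is therefore overturned by a small perturbation of the price distribution.

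The reason is that noise makes informed traders selective. With two prices, a buyer who shows that he would pay the high price trades and leaves, so he gives his information away once. With dispersed prices he waits for a good draw, and meanwhile he shows his reservation price to many sellers. Informed traders then remain visible enough for the others to learn the going price by watching, at a negligible cost.

Earlier positive results change the information structure or the goods. Serrano and Yosha (1993) and Isaac (2010) obtain revealing equilibria when one side of the market is fully informed. Camargo, Gerardi and Maestri (2020) prove that all equilibria become efficient when all sellers know the state and buyers make the offers. We need only a positive share of informed traders on each side. This is the case in which Wolinsky's obstruction arises, since the informed may become a vanishing part of both stocks. Golosov, Lorenzoni and Tsyvinski (2014) consider divisible assets that can be retraded. There, the uninformed experiment with small offers and allocations become efficient in the long run. Cheap experimentation matters here too, but each agent trades one unit once, and our conclusions concern prices and payoffs at entry.

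The paper also relates to work on the foundations of competitive equilibrium, following Rubinstein and Wolinsky (1985) and Gale (1987). Lauermann (2013) stresses that convergence depends on certain traders being available in the stock, and Lauermann, Merzyn and Vir\'ag (2018) study learning about scarcity. Bargaining over random proposals is taken from Wilson (2001) and Compte and Jehiel (2010). They show that, under complete information, the acceptance set shrinks to the Nash solution. Our contribution is to show that the resulting delay transmits information.

Section \ref{model} sets up the market, Section \ref{main} states the results, and Section \ref{disc} discusses their implications. Section \ref{concl} closes with the cases that remain open. The Appendix contains the proofs.

\section{The Model}\label{model}

We describe the traders, then the meetings, and finally the equilibrium concept.

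\bigskip
\noindent\textbf{Traders.} A state $\omega$ is drawn once from a finite set $\Omega$ according to a full-support prior $\pi$. The good is worth $u_\omega$ to buyers and costs $c_\omega$ to sellers, with $0<c_\omega<u_\omega<1$. The intervals $[c_\omega,u_\omega]$ are pairwise disjoint. Let $g_\omega=u_\omega-c_\omega$ and $g=\min_\omega g_\omega$. In a \emph{fully revealing rational expectations outcome}, everybody trades at once at a price $p^\omega\in[c_\omega,u_\omega]$.

In every period, a unit mass of buyers ($B$) and a unit mass of sellers ($S$) enter. A share $x_i\in(0,1)$ of the entrants on side $i$ know $\omega$, and the rest know only $\pi$. All traders present are randomly matched in buyer--seller pairs. A pair that trades at price $p$ leaves, with payoffs $u_\omega-p$ and $p-c_\omega$. Any other trader stays with probability $s\in(0,1]$ and otherwise exits with payoff zero. The discount factor is $\beta\in(0,1]$. We write
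\[
\delta=\beta s<1,\qquad \rho=1-\delta .
\]
Wolinsky's economy has two states and $s=1$.

\bigskip
\noindent\textbf{Meetings.} The buyer and the seller simultaneously send messages $a,b\in\{1,\dots,N\}$. A price $p\in[0,1]$ is drawn from a density $\phi(\cdot\mid a,b)$. Both see the messages, the price and an independent uniform number, which serves as a public randomization device. They then simultaneously accept or refuse, and see each other's answer. They trade if both accept. A trader remembers her own meetings and observes nothing else.

\begin{assume}\label{noise}
There are constants $0<\underline\phi\le\overline\phi<\infty$ such that, for all $p,a,b$,
\[
\phi(p\mid a,b)\le\overline\phi,\qquad
\frac1N\sum_{a'}\phi(p\mid a',b)\ge\underline\phi,\qquad
\frac1N\sum_{b'}\phi(p\mid a,b')\ge\underline\phi .
\]
\end{assume}
Thus nobody controls the price exactly, and either trader can bring any range of prices to the table.

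\begin{example}[Random proposals]\label{ex1}\normalfont
Let $N=1$, so that there are no messages, and let $\phi$ be continuous and positive on $[0,1]$. It may be uniform, or it may put nearly all its mass next to two given prices.
\end{example}

\begin{example}[Offers with a small error]\label{ex2}\normalfont
Divide $[0,1]$ into $N$ equal brackets. Each trader names a bracket, a fair coin selects one of the two, and the price is uniform on it. Assumption \ref{noise} holds for every $N$, with $\underline\phi=1/2$ and $\overline\phi=N$.
\end{example}

\noindent\textbf{Steady State and Equilibrium.} Let $y_i^\omega$ be the behavior, in a meeting, of a random trader on side $i$ in state $\omega$. Given $\omega$, each trader faces independent partners who follow this behavior. Let $\tau\in\{0,1,\dots,\infty\}$ be the age at which she trades if she is never forced to exit. A seller's payoff in state $\omega$ is $\E_\omega[\delta^\tau(p-c_\omega)]$, and a buyer's is $\E_\omega[\delta^\tau(u_\omega-p)]$. We set $\delta^\infty=s^\infty=0$. Without a subscript, $\E$ and $\Prob$ also average over $\omega$ with the prior.

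Let $V_i^\omega\in[0,1]$ be the highest payoff available to an informed trader. The informed \emph{reservation prices} are
\[
R_B^\omega=u_\omega-\delta V_B^\omega,\qquad R_S^\omega=c_\omega+\delta V_S^\omega .
\]
An \emph{equilibrium} consists of strategies, which may be mixed and history dependent, and behaviors $y_i^\omega$ with the following properties.
\begin{enumerate}
\item[(E1)] Each entrant's strategy maximizes her expected payoff.
\item[(E2)] After any messages, informed buyers accept prices below $R_B^\omega$ and refuse prices above it. Informed sellers accept prices above $R_S^\omega$ and refuse prices below it.
\item[(E3)] For a random entrant on either side, the stock
\[
M^\omega=\sum_{t\ge0}s^t\,\Prob_\omega(\tau\ge t)
\]
is the same finite number, and $y_i^\omega$ is the average behavior in the stock of side $i$.
\end{enumerate}
The stock $M^\omega$ is also the mean number of meetings per entrant. We denote its informed part on side $i$ by $I_i^\omega$. The flow of trades at prices in a set $D$ is
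\[
\nu^\omega(D)=\E_\omega\big[s^\tau\one\{p\in D\}\big].
\]
By (E3), this equals $M^\omega$ times the probability that a meeting ends in such a trade. It is therefore the same for buyers and sellers. We write $|\nu^\omega|\le1$ for its total mass, and drop the index $\omega$ when no confusion arises.

We study $\rho\to0$ under the following condition.

\begin{assume}\label{regime}
Either (a) $N=1$, or (b) $1-s\ge\zeta\rho$ for a fixed $\zeta>0$.
\end{assume}
Case (a) allows any $s$, including $s=1$. Throughout, $C$ denotes a positive constant that may change from line to line. Both $C$ and the meaning of ``small $\rho$'' depend only on $(\pi,u,c,x_B,x_S)$, the meeting procedure and $\zeta$. They do not depend on $s$ or on the equilibrium.

\bigskip
\noindent\textbf{Discussion and interpretation.} Condition (E2) says that informed traders do not give answers that are weakly dominated, given their continuation values. Some such condition is needed, because for $s<1$ universal refusal satisfies (E1) and (E3). We impose no refinement on the uninformed and no restriction on their beliefs off the equilibrium path.

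Answers are simultaneous and observed, as bargaining positions are in Wolinsky (1990). They are not cheap talk, since an acceptance is binding whenever the partner accepts too. The randomization device is used only to prove existence, a role it also plays in Harris, Reny and Robson (1995). Our convergence results cover equilibria that use it and equilibria that ignore it.

\section{Main Analysis}\label{main}

We begin with a benchmark in which Assumption \ref{noise} fails. We then bound the size of the market, and use these bounds to characterize prices and payoffs.

\subsection{Two Fixed Prices}

The following version of Wolinsky's theorem shows that neither exit nor the right to refuse is enough for revelation.

\begin{prop}\label{two}
Let $\Omega=\{L,H\}$ with $u_L<c_H$. Suppose there are no messages and no randomization device, and that the price is $p_L\in(c_L,u_L)$ or $p_H\in(c_H,u_H)$ with equal probability. There is no sequence of equilibria with $\rho\to0$ along which $\rho M^L$, $\rho M^H$, $\nu^L(\{p_H\})$ and $\nu^H(\{p_L\})$ all tend to zero.
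\end{prop}

Each buyer accepts the high price at most once, so in state $H$ a seller sees this happen about once in $M^H$ meetings. To rule out $H$ with confidence she must wait much longer than that. This requires $M^L$ to be much larger than $M^H$. The buyers' problem requires the opposite.

\subsection{The Size of the Market}

From now on Assumption \ref{noise} is in force. Its first consequence is that informed traders stay for many periods.

\begin{prop}\label{linger}
In every equilibrium, for every state $\omega$ and side $i$,
\[
I_i^\omega\ge\frac{x_i}{\rho+\sqrt{2\overline\phi\rho}} .
\]
\end{prop}

An informed trader's expected gain over her reservation price is at most $\rho$ per meeting. Since prices are dispersed, trading with probability $\theta$ yields a gain of order at least $\theta^2$. Hence $\theta=O(\sqrt\rho)$.

The informed could still be hidden in a very large stock of traders who refuse almost everything. Under Assumption \ref{regime}(b), exit prevents this. Without exit it must be ruled out by incentives.

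\begin{prop}\label{stock}
Under Assumption \ref{regime}, there is a constant $K$ such that, for small $\rho$, every equilibrium satisfies $\rho M^\omega\le K$ in every state.
\end{prop}

In a much larger market, a typical trader would be old enough to know which prices are accepted from time to time. She would also be unwilling to trade at them. Because there are gains from trade, this cannot be true of both sides at once.

\subsection{Prices and Payoffs}

We can now state the main result.

\begin{prop}\label{reveal}
Under Assumption \ref{regime}, for small $\rho$ and every equilibrium there are prices $p^\omega\in[c_\omega,u_\omega]$ such that, in every state:
\begin{enumerate}
\item[i)] $C^{-1}\rho^{-1/2}\le M^\omega\le C\rho^{-1/2}$ and $|\nu^\omega|\ge1-C\sqrt\rho$;
\item[ii)] $\int|p-p^\omega|\,d\nu^\omega(p)\le C\sqrt\rho$, and both $R_B^\omega$ and $R_S^\omega$ are within $C\sqrt\rho$ of $p^\omega$;
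\item[iii)] the payoffs of informed and uninformed buyers are within $C\sqrt\rho$ of $u_\omega-p^\omega$, and those of informed and uninformed sellers are within $C\sqrt\rho$ of $p^\omega-c_\omega$.
\end{enumerate}
\end{prop}

Every limit of equilibria is thus a fully revealing rational expectations outcome. In particular, the flow of trades at prices that belong to another state's interval is $O(\sqrt\rho)$.

The argument runs as follows. By Propositions \ref{linger} and \ref{stock}, the informed share of each stock is at least of order $\sqrt\rho$. A trader can therefore meet many informed partners well within her horizon of $1/\rho$ periods. As a result, few sellers settle for much less than $R_B$, and few buyers pay much more than $R_S$. Informed traders then cannot profit by waiting for mistakes. Those with a positive value must be trading quickly, and anyone can imitate them. The payoffs that the two sides can secure in this way add up to the whole surplus, which leaves no room for costly delay. Finally, a smaller stock makes the informed easier to find, and this feedback gives the exact order of $M^\omega$.

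\subsection{The Limit Price and Existence}

Once the informed are a fixed share of the stock, learning takes only $O(\log(1/\rho))$ meetings. This is much less than the time needed to trade. The market then behaves almost as it would under complete information.

\begin{prop}\label{nash}
Under Assumption \ref{regime}:
\begin{enumerate}
\item[i)] for small $\rho$, in every equilibrium and state, an uninformed entrant on side $i$ obtains at least $V_i^\omega-C\rho\log(1/\rho)$;
\item[ii)] in Example \ref{ex1}, $p^\omega\to(u_\omega+c_\omega)/2$ as $\rho\to0$, uniformly over $s$ and over equilibria.
\end{enumerate}
\end{prop}

With random proposals, the limit outcome is therefore unique. It depends neither on the density nor on the shares of informed traders. The last result shows that these statements are not vacuous.

\begin{prop}\label{exist}
An equilibrium exists whenever $s<1$. In Example \ref{ex1}, an equilibrium also exists for $s=1$ and small $\rho$.
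\end{prop}

\section{Discussion and Implications}\label{disc}

\subsection{The Fragility of Non-revelation}

The two-point distribution of Proposition \ref{two} is a weak limit of the densities in Example \ref{ex1}. Under the former, no sequence of equilibria eliminates both wrong prices and costly delay. Under each of the latter, every sequence does. The order of limits matters: we fix the noise and let frictions vanish. Our constants deteriorate as the noise shrinks, so the negative result may remain a good guide when prices are very rigid relative to the cost of waiting.

\subsection{The Value of Failed Negotiations}

Under complete information, noise is wasteful, because it creates a delay of order $1/\sqrt\rho$ where immediate agreement was possible. With uninformed traders on both sides, this delay is useful. It is long enough for each informed trader to be observed by many partners, and short enough for its cost to vanish. A procedure that turns every concession into an immediate trade removes this source of information.

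\section{Conclusions}\label{concl}

Anonymous pairwise meetings can reveal information in Wolinsky's economy. When tentative prices are continuously dispersed and both parties must consent, they do so in every equilibrium as frictions vanish.

Three cases are outside our results. The first is strategic messages with no exit, for which we have not proved the bound of Proposition \ref{stock}. That bound is the only place where Assumption \ref{regime} is used. The second is bargaining with exact and binding offers, where informed traders need not linger. The third is the one-time entry market of Blouin and Serrano (2001), where falling continuation values may induce the informed to leave early.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Billingsley, P. 1999. \emph{Convergence of Probability Measures}. 2nd ed. Wiley.
\item Blouin, M. R., and R. Serrano. 2001. ``A decentralized market with common values uncertainty: Non-steady states.'' \emph{Review of Economic Studies} 68: 323--346.
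\item Camargo, B., D. Gerardi, and L. Maestri. 2020. ``Efficiency in decentralised markets with aggregate uncertainty.'' \emph{Economic Journal} 130: 446--461.
\item Compte, O., and P. Jehiel. 2010. ``Bargaining and majority rules: A collective search perspective.'' \emph{Journal of Political Economy} 118: 189--221.
\item Gale, D. 1987. ``Limit theorems for markets with sequential bargaining.'' \emph{Journal of Economic Theory} 43: 20--54.
\item Glicksberg, I. L. 1952. ``A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points.'' \emph{Proceedings of the American Mathematical Society} 3: 170--174.
\item Golosov, M., G. Lorenzoni, and A. Tsyvinski. 2014. ``Decentralized trading with private information.'' \emph{Econometrica} 82: 1055--1091.
\item Harris, C., P. Reny, and A. Robson. 1995. ``The existence of subgame-perfect equilibrium in continuous games with almost perfect information: A case for public randomization.'' \emph{Econometrica} 63: 507--544.
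\item Isaac, T. 2010. ``Information revelation in markets with pairwise meetings: Complete revelation in dynamic analysis.'' \emph{B.E. Journal of Theoretical Economics} 10(1).
\item Lauermann, S. 2013. ``Dynamic matching and bargaining games: A general approach.'' \emph{American Economic Review} 103: 663--689.
\item Lauermann, S., W. Merzyn, and G. Vir\'ag. 2018. ``Learning and price discovery in a search market.'' \emph{Review of Economic Studies} 85: 1159--1192.
\item Rubinstein, A., and A. Wolinsky. 1985. ``Equilibrium in a market with sequential bargaining.'' \emph{Econometrica} 53: 1133--1150.
\item Serrano, R., and O. Yosha. 1993. ``Information revelation in a market with pairwise meetings: The one sided information case.'' \emph{Economic Theory} 3: 481--499.
\item Wilson, C. A. 2001. ``Mediation and the Nash bargaining solution.'' \emph{Review of Economic Design} 6: 353--370.
\item Wolinsky, A. 1990. ``Information revelation in a market with pairwise meetings.'' \emph{Econometrica} 58: 1--23.
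\end{list}

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A-\arabic{equation}}

\section{Proofs}

The map $(p,c,u)\mapsto(1-p,1-u,1-c)$ exchanges buyers and sellers, so we prove symmetric statements for one side only. The definition of the stock gives $M=1+s(M-|\nu|)$. Hence
\begin{equation}\label{flow}
1-|\nu|=(1-s)(M-|\nu|)\le\rho M .
\end{equation}

\noindent\textbf{Proof of Proposition \ref{two}.} Suppose that such a sequence exists. By \eqref{flow}, $\nu^H(\{p_H\})\to1$ and $\nu^L(\{p_L\})\to1$. We work far enough along the sequence.

We first show that all sellers accept $p_H$. Any continuation is worth strictly less than $p_H-c_\omega$. So informed sellers accept $p_H$. An uninformed seller accepts it after every history that is possible in a state where buyers sometimes accept $p_H$. State $H$ is such a state. By the symmetric argument, all buyers accept $p_L$ in state $L$. If buyers sometimes accept $p_H$ in $L$, we are done. Otherwise, buyers in $L$ always refuse $p_H$ and accept $p_L$. Newly entered uninformed buyers then do the same in $H$. Every seller history that is possible in $L$ is thus possible in $H$, and the claim follows. Symmetrically, all buyers accept $p_L$ in both states.

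By symmetry, assume $M^H\ge M^L$ along a subsequence. Let $\alpha$ be the probability that a buyer in the stock accepts $p_H$ in state $H$. Since $M^H\alpha/2=\nu^H(\{p_H\})$, we have $\alpha\le2/M^H$. Since $\nu^L(\{p_H\})\to0$, newly entered uninformed buyers refuse $p_H$ with probability at least $1/2$. Hence $1-\alpha\ge(1-x_B)/(2M^H)$. Using the first bound if $M^H\ge4$ and the second otherwise, we get
\[
(1-\alpha)^{M^H}\ge\big((1-x_B)/8\big)^4 .
\]
Let $t_0=\lceil4M^L/(1-x_S)\rceil\le5M^H/(1-x_S)$. For an uninformed seller,
\[
\E_L\big[s^\tau\one\{\tau>t_0\}\big]\le s^{t_0}\Prob_L(\tau\ge t_0)\le\frac{M^L}{(1-x_S)t_0}\le\frac14 .
\]
So eventually $\E_L[s^\tau\one\{\tau\le t_0,\ p=p_L\}]\ge1/2$. Along a history in this event, buyers accept every $p_L$ and refuse every $p_H$. Its probability in $H$ is therefore at least $(1-\alpha)^{t_0}$ times its probability in $L$. Thus $\nu^H(\{p_L\})\ge(1-x_S)(1-\alpha)^{t_0}/2$, which is bounded away from zero. This is a contradiction. \hfill$\blacksquare$

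\bigskip
\noindent\textbf{Proof of Proposition \ref{linger}.} Fix a state. For a buyer who sends message $a$, let
\begin{align*}
G(a)&=\E_\omega\big[(R_B-p)_+\one\{\text{the seller accepts}\}\mid a\big],\\
\theta(a)&=\Prob_\omega(p<R_B\text{ and the seller accepts}\mid a).
\end{align*}
The Bellman equation of an informed buyer is $V_B=\delta V_B+\max_aG(a)$, that is,
\begin{equation}\label{bellman}
\rho V_B=\max_aG(a).
\end{equation}
By (E1), he almost surely sends only maximizing messages. The price has density at most $\overline\phi$, so
\[
G(a)\ge\int_0^\infty\big(\theta(a)-\overline\phi\eta\big)_+\,d\eta=\frac{\theta(a)^2}{2\overline\phi}.
\]
Hence $\theta^*=\max_a\theta(a)\le\sqrt{2\overline\phi\rho}$. By (E2), he trades with probability at most $\theta^*$ in each meeting. Since $1-s\le\rho$,
\begin{equation}\label{Ilow}
I_B\ge x_B\sum_{t\ge0}s^t(1-\theta^*)^t\ge\frac{x_B}{\rho+\theta^*},
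\end{equation}
which gives the result. \hfill$\blacksquare$

\bigskip
\noindent\textbf{Two lemmas.} A seller \emph{probes} in a meeting if she sends a uniformly random message. Her \emph{quote} $X$ is the price if the buyer accepts it, and $0$ otherwise. She observes $X$ whatever her own answer is. Given the state, quotes are i.i.d.\ and have no atom in $(0,1]$. For $v\in(0,1]$, let
\[
Q(v)=\max\{r\in[0,1]:\Prob_\omega(X\ge r)\ge v\}.
\]
Then $Q(v)\ge r$ if and only if $v\le\Prob_\omega(X\ge r)$. We may therefore write successive quotes as $Q(U_1),Q(U_2),\dots$, with the $U_j$ independent and uniform.

For $n\ge2$, let $Z_n^S$ be the second highest of $n$ quotes. Let $T$ be the number of further probes needed to obtain a quote of at least $Z_n^S$. Symmetrically, a buyer's quote is the price if the seller accepts and $1$ otherwise, and $Z_n^B$ is the second lowest of $n$ such quotes.

\begin{lemma}\label{quotes}
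In every state:
\begin{enumerate}
\item[i)] $\E_\omega T\le n$;
\item[ii)] $\Prob_\omega(Z_n^S<r)\le2/\big(n\,\Prob_\omega(X\ge r)\big)$;
\item[iii)] $Q(v)\ge R_B-C\sqrt\rho\,Mv$ and $\E_\omega(R_B-Z_n^S)_+\le C\sqrt\rho\,M/n$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} We have $Z_n^S=Q(U)$, where $U$ is the second smallest of $n$ uniform variables. Its law is Beta$(2,n-1)$, so $\E U=2/(n+1)$ and $\E[1/U]=n$. A further quote is at least $Q(U)$ with probability at least $U$, which gives \emph{i)}. Markov's inequality for $U$ gives \emph{ii)}.

By (E2) and Assumption \ref{noise}, $\Prob_\omega(X\ge R_B-\eta)\ge\underline\phi\,\eta\,I_B/M$ for $0\le\eta\le R_B$. Hence $Q(v)\ge R_B-Mv/(\underline\phi I_B)$. Proposition \ref{linger} gives the first part of \emph{iii)}, and taking $v=U$ gives the second. \hfill$\blacksquare$

\bigskip
Payoffs are discounted by $\delta$, whereas $\nu$ weights trades by $s^\tau$. To pass from one to the other, put $w_0=1$ and $w_t=(1-\beta)s^t$ for $t\ge1$. Induction on $\tau$ and the identity $M-1=s(M-|\nu|)$ give, respectively,
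\begin{equation}\label{weights}
\sum_{t=0}^\tau w_t\delta^{\tau-t}=s^\tau,\qquad
W^\omega:=\sum_{t\ge0}w_t\Prob_\omega(\tau\ge t)=\rho M^\omega+\delta|\nu^\omega| .
\end{equation}
In particular, $W^\omega$ is the same for buyers and sellers. We call a strategy that does not use knowledge of the state a \emph{plan}.

\begin{lemma}\label{restart}
If a plan gives a seller at least $J^\omega$ in each state $\omega$, then
\begin{equation}\label{plan}
\E\int(p-c)\,d\nu\ge\E[WJ].
\end{equation}
Moreover, for every $n\ge2$,
\begin{align}
g\rho\,\E[M-1]&\le\E\big[W\big(\E_\omega Z_n^B-\E_\omega Z_n^S+4\rho n\big)\big],\label{spread}\\
\E\int\E_\omega(Z_n^S-p)_+\,d\nu(p)&\le2\rho n\,\E W,\qquad
\E\int\E_\omega(p-Z_n^B)_+\,d\nu(p)\le2\rho n\,\E W.\label{floor}
\end{align}
\end{lemma}

\noindent\textbf{Proof.} Consider a random entering seller, informed or not. By (E1), she does not gain by switching to the plan at age $t$:
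\[
\E\big[\one\{\tau\ge t\}\delta^{\tau-t}(p-c)\big]\ge\E\big[\one\{\tau\ge t\}J\big].
\]
Multiplying by $w_t$, summing and using \eqref{weights} gives \eqref{plan}.

Now consider the following plan. The seller probes and refuses for $n$ meetings, and computes $Z=Z_n^S$. If $Z=0$, she never trades. Otherwise she keeps probing and accepts exactly the prices $p\ge Z$. A delay of $D$ periods lowers a payoff by at most $\rho D$. By Lemma \ref{quotes}\emph{i)}, the plan gives at least
\begin{equation}\label{guarantee}
\E_\omega Z_n^S-c_\omega-2\rho n .
\end{equation}
The symmetric plan gives a buyer at least $u_\omega-\E_\omega Z_n^B-2\rho n$. Adding \eqref{plan} for the two sides yields
\[
\E\big[g_\omega|\nu|\big]\ge\E\big[W\big(g_\omega+\E_\omega Z_n^S-\E_\omega Z_n^B-4\rho n\big)\big].
\]
Since $W-|\nu|=\rho(M-|\nu|)\ge\rho(M-1)\ge0$, we obtain \eqref{spread}.

For \eqref{floor}, we use a different deviation at age $t$. The seller probes and refuses for $n$ meetings, and computes $Z$. She then resumes her equilibrium strategy as if these meetings had not occurred, except that she refuses whenever the strategy would accept a price $p<Z$. If the buyer also refuses in such a meeting, she continues as if she had accepted. If the buyer accepts, she abandons the strategy, and probes until she can sell at a price of at least $Z$.

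Use separate sequences of meetings for the probes and for the resumed strategy. Then $(Z,T)$ is independent of the original outcome $(\tau,p)$, given $\omega$. On $\{\tau\ge t\}$, the deviation replaces the continuation payoff $\delta^{\tau-t}(p-c)$ by at least
\[
\delta^{\tau-t}\big(\max\{p,Z\}-c-\rho(n+T)\big).
\]
By (E1) and Lemma \ref{quotes}\emph{i)},
\[
\E\big[\one\{\tau\ge t\}\delta^{\tau-t}(Z-p)_+\big]\le2\rho n\,\Prob(\tau\ge t).
\]
Multiplying by $w_t$ and summing gives \eqref{floor}. \hfill$\blacksquare$

\bigskip
\noindent\textbf{Proof of Proposition \ref{stock}.} In case (b), $M\le1/(1-s)\le1/(\zeta\rho)$. So let $N=1$. A seller then sees a quote in every meeting, whatever her strategy. Let $\Lambda$ be a large constant, chosen below, and put $\lambda=\Lambda/\E M$. If $\lambda>g\rho/8$, then $\rho\,\E M<8\Lambda/g$, and the result follows because $\pi$ has full support. We assume $\lambda\le g\rho/8$ and derive a contradiction. The constants $C$ in this proof do not depend on $\Lambda$.

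\medskip
\noindent\emph{Step 1: threshold rules.} In a given state, define
\[
J_S(v)=\frac{\int_0^v(Q(r)-c)\,dr}{\rho+\delta v}.
\]
The rule ``always accept exactly the prices $p\ge Q(v)$'' gives at least $J_S(v)$. To see this, let $\bar v=\Prob_\omega(X>0)$. For $v\le\bar v$, the rule trades with probability $v$ per meeting and gives exactly $J_S(v)$. For $v>\bar v$, it gives $J_S(\bar v)$. In that case $J_S(v)$ is a weighted average of $J_S(\bar v)$ and $-c/\delta$, and $-c/\delta\le J_S(\bar v)$.

We also have $J_S(v)\le v/\rho$ and $|\delta J_S|\le1$. Since $J_S'=(Q-c-\delta J_S)/(\rho+\delta v)$ almost everywhere, $J_S$ is Lipschitz with constant $2/\rho$. Define $J_B$ symmetrically.

\medskip
\noindent\emph{Step 2: an upper bound.} Generate quotes for all ages, whether or not the seller has already traded. For $t\ge1/\lambda$, let $k=\lceil\lambda t\rceil\le t$, and let $\hat\lambda_t$ be the $k$-th smallest of $U_1,\dots,U_t$. The $k$-th highest of her first $t$ quotes is $Q(\hat\lambda_t)$, and she can switch to this threshold at age $t$. By (E1) and Step 1,
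\begin{equation}\label{aget}
\E\big[\one\{\tau\ge t\}\delta^{\tau-t}\big]\ge
\E\Big[\one\{\tau\ge t\}\Big(J_S(\lambda)-\frac2\rho|\hat\lambda_t-\lambda|\Big)\Big].
\end{equation}

We need a moment bound. The variable $\hat\lambda_t$ has the law of $\Gamma_k/\Gamma_{t+1}$, where the $\Gamma_j$ are partial sums of independent unit exponentials. This ratio is independent of $\Gamma_{t+1}$. Moreover, $\Gamma_k-k\Gamma_{t+1}/(t+1)$ is a linear combination of centered exponentials whose squared coefficients sum to at most $k$. Its fourth moment is thus at most $9k^2$. It follows that $\E(\hat\lambda_t-k/(t+1))^4\le9k^2/(t+1)^4$. Since $|k/(t+1)-\lambda|\le1/t$ and $1\le k\le2\lambda t$,
\[
\E(\hat\lambda_t-\lambda)^4\le C\lambda^2/t^2 .
\]
Let $\eta=g/32$. Using $|\hat\lambda_t-\lambda|\le\eta\lambda+(\hat\lambda_t-\lambda)^4/(\eta\lambda)^3$ and $\sum_{t\ge1/\lambda}t^{-2}\le2\lambda$, we get
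\[
\sum_{t\ge1/\lambda}s^t\,\E\big[\one\{\tau\ge t\}|\hat\lambda_t-\lambda|\big]\le\eta\lambda\,\E M+C=\eta\Lambda+C .
\]
Multiply \eqref{aget} by $\rho s^t$ and sum over $t\ge1/\lambda$. The left-hand sides add up to at most $1$. The omitted ages $t<1/\lambda$ contribute at most $2$ to $\rho\,\E[MJ_S(\lambda)]$, because $J_S(\lambda)\le\lambda/\rho$. Adding the same bound for buyers,
\begin{equation}\label{upper}
\rho\,\E\big[M\big(J_S(\lambda)+J_B(\lambda)\big)\big]\le4\eta\Lambda+C=g\Lambda/8+C .
\end{equation}

\medskip
\noindent\emph{Step 3: a lower bound.} Fix a state. Let $q_S=Q(\lambda)$, and let $q_B$ be the corresponding lower quantile of a buyer's quotes. Since $M\lambda\le C\Lambda$, Lemma \ref{quotes}\emph{iii)} gives, for $\rho$ small given $\Lambda$,
\[
q_S\ge R_B-g/8,\qquad q_B\le R_S+g/8 .
\]
We claim that $q_S-q_B\ge-g/8$. This is immediate if $q_S\ge R_S$ or $q_B\le R_B$. Otherwise $\Prob_\omega(X\ge R_S)<\lambda$, and the sellers' version of \eqref{bellman} gives $\rho V_S=\E_\omega(X-R_S)_+\le\lambda$. So $V_S\le g/8$, and likewise $V_B\le g/8$. Then $R_B-R_S\ge3g/4$, and the claim holds again. Therefore
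\[
J_S(\lambda)+J_B(\lambda)\ge\frac{\lambda\,(g_\omega+q_S-q_B)}{\rho+\delta\lambda}\ge\frac{g\lambda}{4\rho}.
\]
The left-hand side of \eqref{upper} is thus at least $g\Lambda/4$. This is a contradiction if $\Lambda>8C/g$, with $C$ as in \eqref{upper}. \hfill$\blacksquare$

\bigskip
\noindent\textbf{Proof of Proposition \ref{reveal}.} Put
\[
m=\rho\max_\omega M^\omega,\qquad\varepsilon=(m\sqrt\rho)^{1/2}.
\]
By Propositions \ref{linger} and \ref{stock}, $\sqrt\rho/C\le m\le K$. Hence $\sqrt\rho/C\le\varepsilon\le C\rho^{1/4}$ and $W\le1+K$. Lemma \ref{quotes}\emph{iii)} shows that, in every state,
\begin{equation}\label{visible}
\E_\omega(R_B-Z_n^S)_+\le C\varepsilon,\qquad\E_\omega(Z_n^B-R_S)_+\le C\varepsilon\qquad\text{for all }n\ge\varepsilon/\rho .
\end{equation}
Since $\pi$ has full support, a bound on the prior mean of a nonnegative quantity also holds in each state, up to a constant. We use this without further mention.

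\medskip
\noindent\emph{Step 1: few trades are made on bad terms.} Take $n=\lceil\varepsilon/\rho\rceil$ in \eqref{floor} and \eqref{visible}. In every state,
\begin{equation}\label{terms}
\int(R_B-p)_+\,d\nu\le C\varepsilon,\qquad\int(p-R_S)_+\,d\nu\le C\varepsilon .
\end{equation}
An informed seller can secure \eqref{guarantee}, so $V_S\ge R_B-c-C\varepsilon$. Since $R_S\ge c+V_S-\rho$, this gives
\begin{equation}\label{oneside}
R_B-R_S\le C\varepsilon .
\end{equation}
Equivalently, $\delta(V_B+V_S)\ge g_\omega-C\varepsilon$. So, for small $\rho$, each state has $V_B\ge g/3$ or $V_S\ge g/3$.

\medskip
\noindent\emph{Step 2: one side can trade quickly.} Consider a state with $V_B\ge g/3$. By \eqref{bellman}, each informed buyer in the stock gains $\rho V_B$ over his reservation price per meeting, in expectation. Hence
\[
I_B\,\rho V_B\le\int(R_B-p)_+\,d\nu\le C\varepsilon ,
\]
and so $I_B\le C\varepsilon/\rho$. As $\varepsilon$ is small, \eqref{Ilow} implies $\theta^*\ge\rho/(C\varepsilon)$. A probing buyer sends each message with probability $1/N$. His quote is therefore at most $R_B$ with probability at least $\theta^*/N$. By the buyers' version of Lemma \ref{quotes}\emph{ii)},
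\begin{equation}\label{quick}
\Prob_\omega(Z_n^B>R_B)\le\frac{C\varepsilon}{\rho n}\qquad\text{for all }n\ge2 .
\end{equation}
In a state with $V_S\ge g/3$, the same bound holds for $\Prob_\omega(Z_n^S<R_S)$.

\medskip
\noindent\emph{Step 3: almost everybody trades.} Take $n=\lceil\sqrt\varepsilon/\rho\rceil$. If $V_B\ge g/3$, then $\E_\omega Z_n^B\le R_B+C\sqrt\varepsilon$ by \eqref{quick}, and $\E_\omega Z_n^S\ge R_B-C\varepsilon$ by \eqref{visible}. The case $V_S\ge g/3$ is symmetric. Thus $\E_\omega Z_n^B-\E_\omega Z_n^S\le C\sqrt\varepsilon$ in every state, and \eqref{spread} gives $m\le C\sqrt\varepsilon$. By \eqref{flow}, the flow of traders who exit without trading is at most $m$. For small $\rho$, the informed traders on side $i$ therefore account for a flow of trades of at least $x_i/2$.

\medskip
\noindent\emph{Step 4: the reservation prices are close.} Consider again a state with $V_B\ge g/3$. By \eqref{quick}, there is $n\le C\varepsilon/\rho$ with $\Prob_\omega(Z_n^B\le R_B)\ge1/2$. For this $n$, \eqref{floor} gives $\int(p-R_B)_+\,d\nu\le C\varepsilon$. Informed sellers trade only at prices $p\ge R_S$. By Step 3, $(x_S/2)(R_S-R_B)_+\le C\varepsilon$. The case $V_S\ge g/3$ is symmetric. Together with \eqref{oneside}, this shows that
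\begin{equation}\label{close}
|R_B-R_S|\le C\varepsilon\quad\text{in every state.}
\end{equation}

\medskip
\noindent\emph{Step 5: the rate.} Take $n=\lceil\varepsilon/\rho\rceil$ once more. By \eqref{visible} and \eqref{close}, $\E_\omega Z_n^B-\E_\omega Z_n^S\le C\varepsilon$. Then \eqref{spread} gives
\[
m\le C\varepsilon=C(m\sqrt\rho)^{1/2}.
\]
Hence $m\le C\sqrt\rho$ and $\varepsilon\le C\sqrt\rho$. With Proposition \ref{linger} and \eqref{flow}, this proves \emph{i)}.

Set $p^\omega=\max\{R_B^\omega,c_\omega\}$, which lies in $[c_\omega,u_\omega]$. Since $R_S^\omega\ge c_\omega$, \eqref{close} puts both reservation prices within $C\sqrt\rho$ of $p^\omega$. Then \eqref{terms} proves \emph{ii)}.

Finally, consider the informed or the uninformed sellers, and let $x>0$ be their share among entrants. For this group,
\[
\big|\E_\omega[\delta^\tau(p-c)]-(p^\omega-c)\big|
\le\E_\omega\big[\delta^\tau|p-p^\omega|\big]+\E_\omega[1-\delta^\tau]
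\le\frac1x\Big(\int|p-p^\omega|\,d\nu+\rho M\Big).
\]
Here we used $\delta\le s$ and $1-\delta^\tau=\rho\sum_{t<\tau}\delta^t$. This proves \emph{iii)}. \hfill$\blacksquare$

\bigskip
\noindent\textbf{Proof of Proposition \ref{nash}.} Write $\ell=\rho\log(1/\rho)$. Fix $d>0$ smaller than every $c_\omega$, every $1-u_\omega$, and a third of the distance between any two of the intervals $[c_\omega,u_\omega]$. By Proposition \ref{reveal}, for small $\rho$ we have $R_B\ge c_\omega-d/2$ and $R_S\le u_\omega+d/2$. With Proposition \ref{linger}, we also have $I_B/M\ge1/C$. It follows that $\Prob_\omega(X\ge c_\omega-d)\ge1/C$. Moreover, $\E_\omega(X-R_S)_+\le\rho V_S$ implies $\Prob_\omega(X>u_\omega+d)\le C\rho$.

The highest of $\lceil C\log(1/\rho)\rceil$ quotes thus lies within $d$ of $[c_\omega,u_\omega]$, except with probability $O(\ell)$. Consider the plan that collects these quotes, guesses the state whose interval is nearest to the highest one, and then acts as an informed seller in that state. Then
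\begin{equation}\label{learn}
\text{this plan gives at least }V_S^\omega-C\ell\text{ in every state }\omega .
\end{equation}
An uninformed seller's equilibrium payoff is at most $V_S^\omega$ in each state, and its prior mean is at least $\E V_S-C\ell$. This proves \emph{i)}.

Now take Example \ref{ex1}. Let $y_B$ and $y_S$ denote the acceptance probabilities in the two stocks, as functions of the price and the public number. Let $\langle\cdot\rangle$ denote the expectation over these two draws, and put $e=|y_S-\one\{p>R_S\}|$. We have $\rho V_S=\langle(p-R_S)_+y_B\rangle$ and $\int(p-R_S)\,d\nu=M\langle(p-R_S)y_By_S\rangle$. By \eqref{weights},
\[
WV_S-\int(p-c)\,d\nu=\rho MV_S-\int(p-R_S)\,d\nu=M\big\langle|p-R_S|\,e\,y_B\big\rangle\ge0 .
\]
By \eqref{plan} and \eqref{learn}, this quantity is at most $C\ell$. For $p<R_B$ we have $My_B\ge I_B\ge\rho^{-1/2}/C$. Therefore
\[
\big\langle|p-R_S|\,e\,\one\{p<R_B\}\big\rangle\le C\ell\sqrt\rho .
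\]
Splitting according to whether $|p-R_S|\le\rho^{3/4}$ gives
\[
\big\langle e\,\one\{p<R_B\}\big\rangle\le2\overline\phi\rho^{3/4}+C\ell\rho^{-1/4}.
\]
Since $R_B-p\le|p-R_S|+C\sqrt\rho$, these two bounds imply $\langle(R_B-p)_+e\rangle=o(\rho)$. Let $D=\{p:R_S<p<R_B\}$, which may be empty. We conclude that
\[
\rho V_B=\langle(R_B-p)_+y_S\rangle=\int_D(R_B-p)\phi(p)\,dp+o(\rho),
\]
and symmetrically $\rho V_S=\int_D(p-R_S)\phi(p)\,dp+o(\rho)$.

The two integrals would be equal if $\phi$ were constant on $D$. As $D$ has length $O(\sqrt\rho)$ and $\phi$ is uniformly continuous, they differ by $o(\rho)$. Hence $V_B-V_S\to0$, uniformly over $s$ and over equilibria. By Proposition \ref{reveal}\emph{iii)}, $V_B-V_S=u_\omega+c_\omega-2p^\omega+O(\sqrt\rho)$. This proves \emph{ii)}. \hfill$\blacksquare$

\bigskip
\noindent\textbf{Proof of Proposition \ref{exist}.} We represent a strategy by its \emph{realization weights}. The weight $\sigma(h)\in[0,1]$ is the product of the probabilities of the trader's own choices along the private history $h$. Such weights are characterized by linear constraints: the empty history has weight one, and the weights of the choices available at a history sum to the weight of that history. We represent each $y_i^\omega$ in the same way, for a single meeting. Relative to the law of the draws, the probability of $h$ is $\sigma(h)$ times a product of coordinates of the other side's $y^\omega$, one for each meeting. Payoffs and unnormalized stock averages are series of integrals of such terms.

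\medskip
\noindent\emph{Step 1: finitely many prices.} Let $s<1$. Remove the randomization device, and replace the price by its rounding to a multiple of $1/k$. There are now finitely many histories of each length. The profiles $(\sigma,y)$ form a compact convex set in the product topology. Payoffs, reservation prices and stock averages are continuous on it, because the series converge uniformly and stocks are at least one.

Map $(\sigma,y)$ to the set of profiles whose strategies satisfy (E1) and (E2) against $y$, and whose behaviors are the stock averages generated by $(\sigma,y)$. This correspondence has nonempty convex values and a closed graph. Any such correspondence on a compact convex subset of a locally convex Hausdorff space has a fixed point (Glicksberg, 1952). At a fixed point, let $\theta$ be the probability that a meeting ends in trade. Each side's stock solves $M=1+s(1-\theta)M$, so the two stocks are equal. The fixed point is thus an equilibrium of the rounded game.

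\medskip
\noindent\emph{Step 2: passing to a limit.} Fix $\delta$. Take a sequence of equilibria, indexed by $k$, whose survival probabilities $s_k$ converge and whose price laws converge weakly to $\phi(\cdot\mid a,b)$. Suppose that the series defining the stocks converge uniformly in $k$. We construct an equilibrium of the limit game.

For each pair $(a,b)$, consider the random vector formed by the public draws after $(a,b)$ and all the coordinates of the behaviors $y_i^\omega$ at those messages and draws. It lies in a fixed compact cube, so along a subsequence its laws converge weakly. By Skorokhod's representation theorem (Billingsley, 1999), these laws are realized by almost everywhere convergent functions of a uniform variable $z\in[0,1]$. Let each pair observe $z$, and generate from it the public draws of the $k$-th game. The $k$-th profile remains an equilibrium, since the extra randomness is independent of the state and ignored by partners.

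All games now share the same history spaces, and prices and behaviors converge almost everywhere in $z$. Along a further subsequence, the realization weights converge weak$^*$ in $L^\infty$ for every history length. The linear constraints survive, so the limits are strategies. The integral of a weak$^*$ convergent sequence against a bounded, almost everywhere convergent sequence converges to the integral of the limits. This has three consequences.

First, equilibrium payoffs converge, and so does the payoff of any fixed deviation. Hence (E1) holds in the limit, and the reservation prices converge. Second, for informed sellers, (E2) says that the weight of refusing integrates to zero against $(p-R_S)_+$, and that of accepting against $(R_S-p)_+$. These equalities and their analogues for buyers pass to the limit. On null sets and at histories of weight zero, we define informed answers by (E2). Third, the equations in (E3), integrated against any bounded function of the current $z$, pass to the limit by the uniform convergence of the series.

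After $(a,b)$, the limit price is a function of $z$ and has density $\phi(\cdot\mid a,b)$. Conversely, $z$ can be generated from this price and an independent uniform number, by its conditional quantile function. The limit is therefore an equilibrium of the game in Section \ref{model}. Applying this to the equilibria of Step 1 proves existence for $s<1$.

\medskip
\noindent\emph{Step 3: no exit.} In Example \ref{ex1}, fix a small $\rho$. Take equilibria with $s_k\uparrow1$, $s_k\ge\delta$ and $\beta_k=\delta/s_k$. By Proposition \ref{reveal}\emph{iii)}, Proposition \ref{nash}\emph{ii)} and \eqref{learn}, each side has a plan that gives at least $g/3$ in every state. Switching to it at age $t$ is not profitable, so
\[
\E\big[\one\{\tau\ge t\}\delta^{\tau-t}\big]\ge(g/3)\,\Prob(\tau\ge t).
\]
Choose $t_1$ with $\delta^{t_1}\le g/6$. Then $\Prob(\tau\ge t+t_1)\le(1-g/6)\,\Prob(\tau\ge t)$ for all $t$ and $k$. The series defining the stocks therefore converge uniformly in $k$, and Step 2 gives an equilibrium with $s=1$. \hfill$\blacksquare$

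\end{document}
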